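\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\map}{\dashrightarrow}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\lin}{\operatorname{Lin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Unstable ${\mathbb P}^1$-bundles and projective cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar described the connected algebraic subgroups of $\bir(X\times\p^1)$
that contain $\aut^\circ\bigl(\p_X(\o_X\oplus L)\bigr)$, when $L$ is very ample
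and $\aut^\circ(X)$ is maximal in $\bir(X)$.
We give a short proof of his theorem, valid in every characteristic.
The point is that such a group preserves the linear system of the zero section,
and this linear system maps $X\times\p^1$ birationally onto a cone.
\end{abstract}

\maketitle

By the classifications of Enriques and Umemura, every connected algebraic
subgroup of the complex Cremona group $\bir(\p^n)$ lies in a maximal one when
$n\leq 3$; see \cite{enr, ume, bft}.
This fails for the product of a projective space with a curve of positive genus,
as shown by Fong and Zikas \cite{fong, fz}, and it fails for $\p^n$ with $n\geq 5$,
as shown by Fanelli, Floris and Zimmermann \cite{ffz}.
Koll\'ar settled the remaining case $n=4$ by means of the following result
\cite[Thm.~1]{kol}. The ground field $k$ is algebraically closed, of any
characteristic, and we write $P_L:=\p_X(\o_X\oplus L)$.

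\begin{thm}[Koll\'ar]\label{main.thm}
Let $L$ be a very ample, $\aut^\circ(X)$-linearized line bundle on a smooth
projective variety $X$. Suppose that $\aut^\circ(X)$ is maximal among the
connected algebraic subgroups of $\bir(X)$, and that
$(X,L)\not\cong\bigl(\p^n,\o_{\p^n}(1)\bigr)$.

Then every connected algebraic subgroup $G\subset\bir(X\times\p^1)$ that
contains $\aut^\circ(P_L)$ satisfies
$$
G\subset\aut^\circ\bigl(P_{L(D)}\bigr)
$$
for some effective, $\aut^\circ(X)$-invariant divisor $D$ on $X$.
\end{thm}

The proof in \cite{kol} has two parts. First, $G$ is shown to preserve the
ruling, by an induction over intermediate groups that uses normalizers of
unipotent subgroups and minimal parabolic subgroups \cite[Thm.~12]{kol}.
Then a $\p^1$-bundle with a regular $G$-action is constructed, by resolving and
contracting surfaces over discrete valuation rings, gluing, and extending across
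codimension 2 \cite[Prop.~19, Thm.~20]{kol}.

In this note both parts are replaced by the computation of one linear system.
On any normal projective model where $G$ acts regularly, the zero section of $L$
is a prime divisor $E$, fixed pointwise by the fiberwise scalings.
One can then read off $|E|$ from a Laurent expansion, and $G$ turns out to be a
group of projective transformations of a cone (Theorem~\ref{cone.thm}).
It only remains to see that the vertex cannot move.

The two general theorems of \cite{kol} just quoted are neither used nor reproved.
The first of them also covers groups that do not contain the scalings, and our
method does not apply to these. On the other hand, Theorem~\ref{cone.thm} needs
no assumption on $\aut^\circ(X)$.

Making a Cremona group projective by means of an invariant linear system is a
classical method, going back to Enriques. The idea that a $\gm$-action fixing a
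sufficiently positive divisor produces a cone comes from the theorem of
Mori--Sumihiro and Wahl on vector fields that vanish along an ample divisor
\cite{ms, wahl}, though we do not use that theorem.
As in \cite{kol}, the divisor $D$ records the poles of the fiberwise
translations, and the exceptional case arises because a smooth cone is a linear space.

The proof also lists the groups $G$. The last assertion below is
\cite[Cor.~4]{kol}; it is what gives the subgroups of $\bir(\p^4)$ in
\cite[Exs.~5--6]{kol}.

\begin{cor}\label{main.cor}
The groups $G$ in Theorem~\ref{main.thm} are exactly the groups
$$
G_W:=(W\rtimes\gm)\rtimes\aut^\circ(X),
$$
where $W\supset H^0(X,L)$ is a finite dimensional, $\aut^\circ(X)$-invariant space
of rational sections of $L$, acting by fiberwise translations.
None of them is maximal if $X$ carries an effective, $\aut^\circ(X)$-invariant
divisor $D'$ with $h^0\bigl(X,\o_X(D')\bigr)>1$.
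\end{cor}

\begin{exmp}
For $(X,L)=\bigl(\p^n,\o_{\p^n}(1)\bigr)$ the cone over $X$ is $\p^{n+1}$, and
$G=\PGL_{n+2}$ does move the vertex; compare \cite[Ex.~8]{kol}.
(This $L$ is linearized only for $\SL_{n+1}$. Our proof of Theorem~\ref{main.thm}
works equally well if $L$ is linearized for a connected algebraic group that maps
onto $\aut^\circ(X)$.)
\end{exmp}

\section{Facts about group actions}

Varieties are irreducible. Algebraic groups are smooth, not necessarily linear,
and are identified with their groups of $k$-points.

\begin{say}\label{facts}
Let $G$ be a connected algebraic group. We use the following standard facts.
\begin{enumerate}
\item A variety with a birational $G$-action is equivariantly birational to a
normal projective variety with a regular $G$-action. This is Weil's
regularization theorem \cite{weil}, in the form \cite[Cor.~3]{bri-act}.

\item $G=G_{\rm aff}\cdot Z$, where $G_{\rm aff}$ is a connected linear subgroup and
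$Z$ is a connected central subgroup. This is Rosenlicht's decomposition
\cite{ros}; see \cite[Thms.~1--2 and Sec.~5.1]{bri-str}.

\item If $G$ is linear and acts on a normal projective variety, then $gE\sim E$
for every Weil divisor $E$ and every $g\in G$.

Indeed, $G$ is unirational \cite[18.2]{bor}, so any two points $g,h$ of some
dense open $U\subset G$ are joined by a rational curve. Thus $gE\sim hE$, and
$G=U^{-1}U$.

\item Let $S\subset\p^m$ be a closed subvariety that spans $\p^m$, and let
$\lin^\circ(S)$ be the identity component of its stabilizer in $\PGL_{m+1}$.
Then $\lin^\circ(S)$ is an algebraic subgroup of $\bir(S)$, and it contains every
connected algebraic subgroup $G\subset\bir(S)$ that consists of projective
transformations.

Indeed, $m+2$ general points of $S$ form a projective frame. A projective
transformation is determined by the image of a frame, and depends algebraically
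on it. So $\lin^\circ(S)$ acts faithfully on $S$, and $G\to\PGL_{m+1}$ is a morphism.
\end{enumerate}
\end{say}

\section{Groups acting on cones}

\begin{defn}\label{cone.defn}
Let $X$ be a variety with function field $K$, and let $t$ be the affine coordinate
on $\p^1$. For $\lambda\in k^*$ and $w\in K$ define
$\phi_{\lambda,w}\in\bir(X\times\p^1)$ by
$$
\phi_{\lambda,w}(x,t):=\bigl(x,\lambda t+w(x)\bigr).
$$

Let $W\subset K$ be a finite dimensional $k$-subspace that contains $1$ and
generates $K$ as a field. Evaluation at a general $x\in X$ is a vector
$e_x\in W^*$. Writing $\p(\ )$ for the space of lines, the maps $x\mapsto[e_x]$
and $(x,t)\mapsto[e_x:t]$ give birational maps
$$
X\map X_W\subset\p(W^*)
\quad\mbox{and}\quad
X\times\p^1\map C_W\subset\p(W^*\oplus k)
$$
onto closed subvarieties that span their ambient spaces. By (\ref{facts}.4) we may
thus view $\lin^\circ(X_W)\subset\bir(X)$ and
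$\lin^\circ(C_W)\subset\bir(X\times\p^1)$.

Let $\hat X_W\subset W^*$ be the affine cone over $X_W$. The affine cone over $C_W$
is $\hat X_W\times k$. So $C_W$ is the projective cone over $X_W$ with vertex $[0:1]$.
\end{defn}

\begin{thm}\label{cone.thm}
Let $V\subset K$ be a $k$-subspace that contains $1$ and generates $K$ as a field.
Let $G\subset\bir(X\times\p^1)$ be a connected algebraic subgroup that contains
$\phi_{\lambda,v}$ for all $\lambda\in k^*$ and $v\in V$.

Then $G\subset\lin^\circ(C_W)$ for some finite dimensional subspace $W$ with
$V\subset W\subset K$.
\end{thm}

Proof. By (\ref{facts}.1), $G$ acts regularly on a normal projective model $Y$ of
$X\times\p^1$. The translations $\phi_{1,c}$ with $c\in k$ are automorphisms of
both $X\times\aff^1$ and $Y$. Hence the largest open set on which
$X\times\aff^1\map Y$ is an open embedding has the form $X^\circ\times\aff^1$.
Let $E\subset Y$ be the closure of $X^\circ\times\{0\}$. It is a prime divisor, and
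its valuation is the $t$-adic valuation of $K(t)$.

The scalings $T:=\{\phi_{\lambda,0}\}$ fix $E$ pointwise, so $E$ is an irreducible
component of the fixed locus $Y^T\neq Y$. A connected central subgroup of $G$
preserves $Y^T$, hence also $E$. By (\ref{facts}.2--3) we get that $gE\sim E$ for
every $g\in G$. Thus $G$ preserves the complete linear system $|E|$.

To compute $|E|$, take $f\in H^0\bigl(Y,\o_Y(E)\bigr)\subset K(t)$ and expand it as
$f=\sum_{i\geq -1}f_it^i$ with $f_i\in K$. Since $T$ preserves $E$, the function
$$
\lambda f(\lambda t)-f(t)=\sum_{i\geq 0}(\lambda^{i+1}-1)f_it^i
$$
has no poles outside $E$. It has no pole along $E$ either, so it is constant.
This holds for every $\lambda\in k^*$, hence $f_0\in k$ and $f_i=0$ for $i\geq 1$.
Therefore
$$
H^0\bigl(Y,\o_Y(E)\bigr)=Wt^{-1}\oplus k
\eqno{(\ref{cone.thm}.1)}
$$
for some finite dimensional subspace $W\subset K$.

Next we check that $V\subset W$. For $0\neq v\in V$, the prime divisor
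$\phi_{1,v}(E)$ corresponds to the $(t-v)$-adic valuation, and it is linearly
equivalent to $E$. So some nonzero function $wt^{-1}+c$ in (\ref{cone.thm}.1)
vanishes at $t=v$. That is, $w=-cv$. Then $c\neq 0$, and $v\in W$.

Multiplying (\ref{cone.thm}.1) by $t$, we see that the map given by $|E|$ is the
birational map $X\times\p^1\map C_W$. Since $G$ preserves $|E|$, it acts on $C_W$
by projective transformations. Thus $G\subset\lin^\circ(C_W)$ by (\ref{facts}.4). \qed

\section{Proof of Theorem~\ref{main.thm}}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
We may assume that $\dim X>0$. Set $A:=\aut^\circ(X)$, and view $P_L$ as the total
space of $L$ together with a section at infinity. Fix a nonzero section of $L$.
It identifies $P_L$, and every $P_{L(D)}$, birationally with $X\times\p^1$, and it
identifies the rational sections of $L$ with $K=k(X)$.
Then $V:=H^0(X,L)$ contains $1$, and it generates $K$ because $L$ is very ample.

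The group $\aut^\circ(P_L)$ contains the $\phi_{\lambda,v}$ with $v\in V$.
Through the linearization it also contains $A$, where $a\in A$ acts by
$$
(x,t)\mapsto\bigl(a(x),c_a(x)t\bigr)\quad\mbox{for some } c_a\in K^*.
$$
The pull-back by $a$ of a rational section $w$ of $L$ is $a^*w=c_a^{-1}(w\circ a)$.

By Theorem~\ref{cone.thm} we have $G\subset\lin^\circ(C_W)$, with $W\supset V$ given by
(\ref{cone.thm}.1). Each $a\in A$ preserves the $t$-adic valuation, hence the
divisor $E$ and the space (\ref{cone.thm}.1). It pulls back the function $wt^{-1}$
to $(a^*w)t^{-1}$. So $W$ is an $A$-invariant space of rational sections of $L$.
In particular, $A$ acts on $X_W$ by projective transformations.
By (\ref{facts}.4) and the maximality of $A$,
$$
\lin^\circ(X_W)=A.
$$
It follows that $\lin^\circ(X_W)$, acting on $W$ up to scalars, preserves the
subspace $V$.

Lemma~\ref{vertex.lem} below now shows that $\hat X_W$ is not invariant under
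translation by any line through the origin. Thus $0\oplus k$ is the only such line
for $\hat X_W\times k$, and so $\lin^\circ(C_W)$ fixes the vertex $[0:1]$.
Projection from the vertex gives a homomorphism
$$
\lin^\circ(C_W)\to\lin^\circ(X_W)=A,
$$
which is the identity on the subgroup $A\subset G$. An element of its kernel is
represented by a linear map of $W^*\oplus k$ of the form
$(z,s)\mapsto\bigl(z,\lambda s+z(w)\bigr)$ with $w\in W$, so it equals
$\phi_{\lambda,w}$. Therefore
$$
G\subset G_W=\{\phi_{\lambda,w}\circ a\ :\ \lambda\in k^*,\ w\in W,\ a\in A\}.
\eqno{(\ref{main.pf}.1)}
$$

Let $D$ be the smallest effective divisor such that
$W\subset H^0\bigl(X,L(D)\bigr)$. It is $A$-invariant since $W$ is, so the
linearization of $L$ extends to $L(D)$. Then the connected groups $A$ and
$\{\phi_{\lambda,w}:\lambda\in k^*, w\in W\}$ both act regularly on $P_{L(D)}$.
Hence $G\subset G_W\subset\aut^\circ\bigl(P_{L(D)}\bigr)$. \qed
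\end{say}

It remains to prove the lemma. This is the only place where
$\bigl(\p^n,\o_{\p^n}(1)\bigr)$ has to be excluded.

\begin{lem}\label{vertex.lem}
Let $L$ be a very ample line bundle on a smooth projective variety $X$, and let
$W\supset V:=H^0(X,L)$ be a finite dimensional space of rational sections of $L$.
Assume that $\lin^\circ(X_W)$ preserves $V$, and that
$\hat X_W+k\ell=\hat X_W$ for some $0\neq\ell\in W^*$.

Then $(X,L)\cong\bigl(\p^n,\o_{\p^n}(1)\bigr)$.
\end{lem}

Proof. The maps
$$
\sigma_w\colon u\mapsto u+\ell(u)w,
\quad\mbox{where } w\in W \mbox{ and } \ell(w)\neq -1,
$$
form a connected subgroup of $\GL(W)$. Their transposes $z\mapsto z+z(w)\ell$
preserve $\hat X_W$, so they define elements of $\lin^\circ(X_W)$.
Hence $\sigma_w(V)=V$.

Suppose that $\ell(V)=0$. Then $\sigma_w$ is the identity on $V$. The ratios of
elements of $V$ generate $k(X)$, so $\sigma_w$ acts trivially on $X_W$.
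By (\ref{facts}.4) it is a scalar, necessarily $1$. This is false for $w\neq 0$.

Thus there is a $v\in V$ with $\ell(v)=1$. Then $w=\sigma_w(v)-v\in V$ whenever
$\ell(w)\neq -1$, so $W=V$. Now $X=X_V\subset\p(V^*)$ is a cone with vertex $[\ell]$,
so it lies in its embedded tangent space at $[\ell]$. Being smooth, it equals this
tangent space. Since $X$ spans $\p(V^*)$, we get $X=\p(V^*)$ and $L\cong\o(1)$. \qed

\begin{say}[Proof of Corollary~\ref{main.cor}]
The group $G$ contains the scalings and $A$. So (\ref{main.pf}.1) gives $G=G_{W'}$,
where $W':=\{w\in W:\phi_{1,w}\in G\}$ is an $A$-invariant subspace containing $V$.
In particular $\aut^\circ(P_L)=G_V$, because $\phi_{1,w}$ is an automorphism of
$P_L$ only if $w$ is a regular section.

Conversely, let $W\supset V$ be finite dimensional and $A$-invariant. Then $G_W$
contains $G_V$, and it is a connected algebraic group acting regularly on some
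$P_{L(D)}$, by the last paragraph of (\ref{main.pf}).

Finally, given $D'$, the span of $W\cdot H^0\bigl(X,\o_X(D')\bigr)$ is finite
dimensional, $A$-invariant, and contains $W$. It is strictly larger than $W$.
Indeed, if $fW\subset W$, then multiplication by $f$ has an eigenvector, so $f$ is
constant. \qed
\end{say}

\end{document}
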